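\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large Semi-discrete hyperbolic chains with an $n$-integral:\\ the exceptions to Darboux integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All chains $t_{1x}=f(x,t,t_1,t_x)$ that have an $n$-integral of minimal order $k\ge2$ but no $x$-integral are found. Up to point transformations they form five explicit families. For each $k\ge4$ there are only two of them, a linear chain and a Cole--Hopf transform of a linear chain. It is also shown that a discretization preserving a minimal integral of a Darboux integrable equation is always Darboux integrable.
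\end{abstract}

\section{Introduction}

One way to discretize a Liouville type equation is to keep one of its integrals and to look for a semi-discrete chain with the same integral. Habibullin, Zheltukhina and Sakieva \cite{HZS} did this for eight classes of equations with integrals of order at most two. They imposed only one integral, but every chain they obtained had the second integral as well. The same effect was met for nonautonomous chains \cite{HZ} and for the Laine equations \cite{ZZ}. In these works the second integral is computed separately for each chain. Here we determine when one integral forces the other, with no assumption on the form of the integral and no upper bound on its order. We first fix the terminology.

We study chains
\begin{equation}\label{chain}
t_{1x}=f(x,t,t_1,t_x),\qquad f_{t_x}\ne0,
\end{equation}
for a function $t=t(n,x)$. The shift $n\to n+1$ is denoted by $D$, the total $x$-derivative by $D_x$, and
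$$t_j=D^jt,\qquad t^{(i)}=D_x^it,\qquad t_j^{(i)}=D^jD_x^it .$$
The variables $x$, $t_j$ ($j\in\mathbb Z$) and $t^{(i)}$ ($i\ge1$) are independent, and the other $t_j^{(i)}$ are expressed through them by (\ref{chain}). We follow the usual conventions of the subject. Functions are complex analytic, the considerations are local and made near a generic point, $D$ acts by shifting the arguments of a function, and $h\ne0$ means that $h$ is not identically zero.

A function $I(x,n,t,\dots,t^{(k)})$ with $DI=I$ and $I_{t^{(k)}}\ne0$ is an $n$-integral of order $k$. A function $F$ of $x$, $n$ and finitely many $t_j$ with $D_xF=0$ is an $x$-integral, provided that it really depends on some $t_j$. A chain with integrals of both kinds is Darboux integrable \cite{AS}. Two chains are equivalent if they are related by a point transformation $\tilde x=\tilde x(x)$, $\tilde t=\tilde t(x,t)$.

Chains of the special form $t_{1x}=t_x+d(t,t_1)$ with an $x$-integral, and the Darboux integrable ones among them, were listed in \cite{HZP1,HZP2}. The structure of minimal integrals was described in \cite{HZS0}. The general criterion of \cite{HK} imposes a separate condition in each of the two directions. Startsev studied non-point invertible transformations of chains \cite{St1}. He also classified the Darboux integrable chains with a first order integral in one of the directions, and those with both a second order integral and such a transformation \cite{St2}. For Toda type systems the integral preserving discretization is treated in \cite{Sm}.

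Let $k$ be the minimal order of the $n$-integrals of (\ref{chain}). For $k=1$ the chain is just the equation $DI=I$ solved for $t_{1x}$, and any function $I(x,t,t_x)$ with $I_{t_x}\neq0$ produces one. So we take $k\ge2$. The first theorem says that in the absence of an $x$-integral the order can always be lowered to one.

\begin{thm}\label{T1}
Let chain (\ref{chain}) have an $n$-integral of minimal order $k\ge2$ and no $x$-integral. Then an invertible substitution
$$s=S(x,t,\dots,t^{(k-1)}),\qquad t=T(x,s,s_1,\dots,s_{k-1})$$
transforms it into a chain
\begin{equation}\label{base}
s_{1x}-a(x,s_1)=\lambda(x)\bigl(s_x-a(x,s)\bigr)+\mu(x),\qquad \lambda\ne0,\quad(\lambda-1)\mu=0 .
\end{equation}
\end{thm}

We say that $a(x,s)$ is of \emph{Riccati type} if
$$a=a_2s^2+a_1s+a_0\qquad\mbox{or}\qquad a=a_+e^{\gamma s}+a_-e^{-\gamma s}-\frac{\gamma_x}{\gamma}\,s+a_0,$$
where the coefficients and $\gamma\ne0$ are functions of $x$. Our main result is the following list. Its first three chains are given parametrically: the parameter $s$, $u$ or $r$ is found from the first equation and substituted into the second.

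\begin{thm}\label{T2}
A chain (\ref{chain}) has an $n$-integral of minimal order $k\ge2$ and no $x$-integral if and only if it is equivalent to one of the following:
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{|l|l|l|}
\hline
order&chain&\\
\hline
k=2& t_x=Q(x,t,s),\quad t_{1x}=Q(x,t_1,t+\lambda s),&{\rm(I)}\\
& Q(x,t,s)=a(x,t+\lambda s)-\lambda a(x,s)-\lambda_xs+\mu&\\
\hline
k=3& t_x=Q(t,u),\quad t_{1x}=Q(t_1,tu),\quad Q(t,u)=t(t+1)u+\frac{1-t}{u}&{\rm(II)}\\
\hline
k=3& t_x=Q(x,t,r),\quad t_{1x}=Q(x,t_1,\rho/r),\quad \rho=(t+1)r-t,&{\rm(III)}\\
& Q(x,t,r)=\frac{\rho\ln\rho-(t+1)r\ln r+\mu(t-\rho)}{r-1}&\\
\hline
k\ge3& \frac{t_{1x}+t_1+k-2}{t_1-1}=\frac{t_x+(k-1)t}{t(t-1)}&{\rm(IV)}\\
\hline
k\ge3& t_{1x}=x\,t_x-(k-1)t&{\rm(V)}\\
\hline
\end{array}
$$
In {\rm(III)} the function $\mu(x)$ is arbitrary. In {\rm(I)} the functions $a(x,s)$, $\lambda(x)\ne0$ and $\mu(x)$ satisfy $(\lambda-1)\mu=0$ and are otherwise arbitrary, with two exclusions:

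\noindent {\rm(i)} $a_{ss}=0$ and $\lambda$ is constant (then $Q_s=0$ and no chain is defined);

\noindent {\rm(ii)} $a$ is of Riccati type, $\mu=0$, and $\lambda$ is a constant root of unity (then the chain, if defined, is Darboux integrable).

Chains from different rows are not equivalent.
\end{thm}

\begin{rem}\label{R}
The substitutions of Theorem \ref{T1} for these chains are as follows, with $\Delta=D-1$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|l|l|l|l|}
\hline
&t&a&\lambda&\mu\\
\hline
{\rm(I)}&s_1-\lambda s&a(x,s)&\lambda(x)&\mu(x)\\
\hline
{\rm(II)}&\Delta s_1/\Delta s&s^2&1&1\\
\hline
{\rm(III)}&\Delta e^{-s_1}/\Delta e^{-s}&e^s+s&1&\mu(x)\\
\hline
{\rm(IV)}&\Delta^{k-2}e^{-s_1}/\Delta^{k-2}e^{-s}&e^s&1&1\\
\hline
{\rm(V)}&(D-x)^{k-1}s&0&x&0\\
\hline
\end{array}
$$
In each case $I=\lambda^{-n}(s_x-a(x,s))-n\mu$ is an $n$-integral of minimal order.
\end{rem}

Chain (IV) is obtained from the linear chain $v_{1\xi}=\xi v_\xi-(k-2)v$ by the Cole--Hopf substitution $t=v_1/(\xi v)$, $x=\ln\xi$. Thus a chain with $k\ge4$ is Darboux integrable or linearizable. The second order integrals prescribed in \cite{HZS} are independent of $n$ and linear in the highest derivative. For minimal integrals of this kind the list is much shorter.

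\begin{cor}\label{C}
Let an $n$-integral of (\ref{chain}) of minimal order $k$ be independent of $n$ and linear in $t^{(k)}$. If $k\ge4$, the chain is Darboux integrable. If $k=3$, the only exception is the chain {\rm(III)} with $\mu=0$. If $k=2$, the exceptions are the chains {\rm(I)} with $\lambda=1$, $\mu=0$ and $a$ not of Riccati type.
\end{cor}

The last theorem shows that integrals taken from Darboux integrable differential equations never lead to an exception. It extends the observation of \cite{HZS} to integrals of all orders, and to the nonautonomous discretization of \cite{HZ}. For an equation
\begin{equation}\label{pde}
u_{xy}=G(x,y,u,u_x,u_y)
\end{equation}
a $y$-integral is a function $W(x,y,u,u_x,u_{xx},\dots)$ with $D_yW=0$, and an $x$-integral is a function $\bar W(x,y,u,u_y,u_{yy},\dots)$ with $D_x\bar W=0$.

\begin{thm}\label{T3}
Let (\ref{pde}) have a $y$-integral $W$ of minimal order $k\ge1$ and an $x$-integral of order $l\ge1$. Let $y_n$ be any sequence of values of $y$ at which $W$ is defined and has order $k$. If $W(x,y_n,t,\dots,t^{(k)})$ is an $n$-integral, minimal or not, of a chain $t_{1x}=f(x,n,t,t_1,t_x)$ with $f_{t_x}\neq0$, then this chain has an $x$-integral of the form $F(x,n,t,t_1,\dots,t_l)$.
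\end{thm}

Some of the tools are borrowed. The chains (I) admit a non-point transformation of the kind studied in \cite{St1,St2}. The flag of subspaces in Lemma \ref{Lomega} is modelled on a construction from discrete-time control theory \cite{AKM}. The algebra $\g$ below is a version of the characteristic algebra \cite{HZP1,HK}. The first half of the proof of Theorem \ref{T3} is the classical argument of Vessiot \cite{Ve,AFV}. To our knowledge, the theorems themselves are new.

The paper is arranged as follows. Section 2 contains the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 3, together with Remark \ref{R} and Corollary \ref{C}. Theorem \ref{T3} is proved in Section 4, and Section 5 contains the conclusions.

\section{Proof of Theorem \ref{T1}}

In this section and the next one, $k\ge2$ is the minimal order. Hence a function of $x,n,t,\dots,t^{(k-1)}$ that is invariant under $D$ depends on $x$ only. The three lemmas of this section hold whether or not there is an $x$-integral. The linearity statement in the first of them is known \cite{HZS0}.

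\begin{lem}\label{LJ}
There is a function $J=(t^{(k)}-A)/B$, with $A$ and $B$ depending on $x,t,\dots,t^{(k-1)}$ only, such that
\begin{equation}\label{DJ}
DJ=\lambda(x)J+\mu(x),\qquad\lambda\ne0,\quad(\lambda-1)\mu=0 .
\end{equation}
\end{lem}

\pf Let $I$ be an $n$-integral of order $k$. Solve $I=p$ for the highest derivative,
$$t^{(k)}=g(x,n,t,\dots,t^{(k-1)},p),$$
and use $p$ as a variable instead of $t^{(k)}$, so that $Dp=p$. Since $k\ge2$, we have $Dt^{(k)}=f_{t_x}t^{(k)}+h$, where $f_{t_x}$ and $h$ do not contain $t^{(k)}$. Therefore $Dg=f_{t_x}g+h$ identically in $p$, and $g_{pp}/g_p$ is invariant under $D$ for each fixed $p$. It is thus a function of $x$ and $p$, and $g$ is affine in some function $\theta(x,p)$. Replacing $I$ by $\theta(x,I)$, we may assume that $I$ is linear in $t^{(k)}$.

Let $\tilde I$ be obtained from $I$ by changing the explicit argument $n$ to $n+1$. As $f$ does not contain $n$, this is another $n$-integral linear in $t^{(k)}$. So $\tilde I=\alpha I+\beta$, with $\alpha\ne0$ and $\beta$ free of $t^{(k)}$. Applying $D$, we get $D\alpha=\alpha$ and $D\beta=\beta$, so $\alpha$ and $\beta$ are functions of $x$. For $J=I|_{n=0}$ the identity $DI=I$ now reads $\alpha DJ+\beta=J$, that is, $DJ=\lambda J+\mu$. If $\lambda\ne1$, adding $\mu/(\lambda-1)$ to $J$ removes $\mu$. \epf

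Let $\F$ be the field of functions of $x$, and $\K$ the field of functions of finitely many of the variables $x$, $t_j$, $t^{(1)},\dots,t^{(k-1)}$. The shift $D$ is an automorphism of $\K$. Let $\K_j\subset\K$ consist of the functions of $x,t_j,\dots,t_j^{(k-1)}$. We denote by $d$ the differential in which $x$ is a parameter, by $\Omega$ the $\K$-span of $d\K$, and by $U_j$ the $\K$-span of $d\K_j$. Thus $\dim U_j=k$ and $DU_j=U_{j+1}$.

For every $j$ the functions $x,t_j,\dots,t_j^{(k-1)}$ and $t_m$, $m\ne j$, are coordinates for $\K$. Let $\K_{\le j}$ consist of the functions that do not involve the coordinates $t_m$ with $m>j$, and let $U_{\le j}$ be the span of their differentials. Define $\K_{\ge j}$ and $U_{\ge j}$ in the same way. Then $\K_{\le j}\cap\K_{\ge j}=\K_j$ and $U_{\le j}\cap U_{\ge j}=U_j$. Moreover $\K_{\le j}$ and $U_{\le j}$ increase with $j$, while $\K_{\ge j}$ and $U_{\ge j}$ decrease. Consequently
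\begin{equation}\label{cap}
U_{\le i}\cap U_{\ge j}=U_i\cap U_{i+1}\cap\dots\cap U_j,\qquad i\le j .
\end{equation}
Also $U_j+U_{j+1}=U_j\oplus\langle dt_{j+1}\rangle$, so $\dim(U_j\cap U_{j+1})=k-1$.

\begin{lem}\label{Lomega}
There is $\omega\in\Omega$ such that the forms $\omega_j=D^j\omega$, $j\in\mathbb Z$, are a basis of $\Omega$ and $U_j=\langle\omega_j,\dots,\omega_{j+k-1}\rangle$. Moreover, for some $\alpha\in\Omega$ and finitely many $c_{il}\in\K$,
\begin{equation}\label{domega}
d\omega=\alpha\wedge\omega+\sum_{i<0<l}c_{il}\,\omega_i\wedge\omega_l .
\end{equation}
\end{lem}

\pf Put $R_j=U_0\cap U_{-1}\cap\dots\cap U_{-j}$. Since $R_j\subset U_{-j}$ and $U_{-j}\cap U_{-j-1}$ is a hyperplane in $U_{-j}$, the dimension drops by at most one from $R_j$ to $R_{j+1}$. We claim that it does drop as long as $R_j\ne0$.

Suppose that $R_{j+1}=R_j=R\ne0$. As $R_{j+1}=R_j\cap D^{-1}R_j$, we get $DR=R$. So $R$ lies in every $U_m$, and
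$$R=U_{-j}\cap\dots\cap U_0=U_0\cap\dots\cap U_j .$$
Take the reduced echelon basis of $R$ with respect to $dt,\dots,dt^{(k-1)}$. The first description of $R$ shows that its coefficients lie in $\K_{\le0}$, and the second that they lie in $\K_{\ge0}$. Hence they lie in $\K_0$, and the differentials of the basis forms lie in $\Lambda^2U_0$. Applying $D^j$, we get another basis of $R$, with differentials in $\Lambda^2U_j$.

For $\theta\in R$, the class of $d\theta$ in $\Lambda^2(\Omega/R)$ depends $\K$-linearly on $\theta$. It therefore belongs to both $\Lambda^2(U_0/R)$ and $\Lambda^2(U_j/R)$. By (\ref{cap}) we have $U_0\cap U_j=R$, so this class is zero. By the Frobenius theorem, $R$ is spanned by the differentials of independent functions $\varphi=(\varphi_1,\dots,\varphi_r)$ from $\K_0$. Since $DR=R$, we have $D\varphi=\Phi(x,\varphi)$ with $\Phi$ invertible in $\varphi$. The components of the iterate $\Phi^{-n}(x,\varphi)$ are then $n$-integrals of order less than $k$. This contradiction proves the claim.

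Thus $R_{k-1}=\langle\omega\rangle$ is a line and $R_k=0$. We have $\omega_j\in U_{j-k+1}\cap\dots\cap U_j$, so all $\omega_i$ with $i<j$ lie in $U_{\le j-k}$. If $\omega_j$ were their linear combination, it would lie in $U_{\le j-k}\cap U_{\ge j}=D^jR_k=0$. Hence the $\omega_j$ are linearly independent. The $k$ forms $\omega_j,\dots,\omega_{j+k-1}$ lie in $U_j$, so they span it, and the $U_j$ together span $\Omega$.

Finally, $U_0$ and $U_{1-k}$ contain $\omega$ and are spanned by exact forms. So $d\omega\equiv0$ modulo each of them. The first congruence excludes from $d\omega$ the terms $\omega_i\wedge\omega_l$ with $i,l<0$, and the second excludes those with $i,l>0$. \epf

Since $t^{(k)}=A+BJ$, the total derivative acts on $\K$ as
$$D_x=X+JY,$$
where $X$ and $Y$ are derivations of $\K$ with $Xx=1$ and $Yx=0$. Both preserve $\K_0$. By (\ref{DJ}), $D^jJ=\lambda^jJ+j\mu$. Comparing the coefficients of $J$ in $D_xD^j=D^jD_x$, we get
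$$YD^j=\lambda^jD^jY,\qquad XD^j=D^j(X+j\mu Y).$$
Hence $X$ and $Y$ preserve every $\K_j$. Put $Y_1=Y$ and $Y_{m+1}=[X,Y_m]$, and let $\g$ be the Lie algebra over $\F$ generated by all the $Y_m$. Its elements annihilate $x$ and preserve every $\K_j$, and $[X,\g]\subset\g$.

Define derivations $e_j$ by $dh=\sum_je_j(h)\,\omega_j$, and for $Z\in\g$ put $z_j=\omega_j(Z)$. We say that $z_j$ is \emph{determined} by some other components $z_i$ if it is a finite sum of terms $P\,e_{i_1}\cdots e_{i_r}z_i$, $r\ge0$, with coefficients $P\in\K$ that are the same for all $Z\in\g$.

\begin{lem}\label{Lcrit}
The following conditions are equivalent:

\noindent{\rm(a)} chain (\ref{chain}) has an $x$-integral;

\noindent{\rm(b)} for some $m\ge1$, each $z_j$ is determined by the $m$ preceding components, and also by the $m$ following ones;

\noindent{\rm(c)} $\g$ is finite-dimensional over $\F$.
\end{lem}

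\pf (a)$\Rightarrow$(b). Fixing $n$, we get an $x$-integral $F\in\K$ with $dF\ne0$. All $D^jF$ are $x$-integrals too. As $J$ is independent of $\K$, they are annihilated by $X$ and $Y$, hence by $\g$. Write $dF=\sum_{i=p}^qF_i\omega_i$ with $F_pF_q\ne0$. Then $\sum_{i=p}^q(D^jF_i)z_{i+j}=0$ for all $j$, which gives (b).

(b)$\Rightarrow$(c). By iteration, any $m$ consecutive components determine all the others. Put
$$\xi=(t,\dots,t^{(k-1)},t_1,\dots,t_m),\qquad\eta=D^{m+k}\xi .$$
The differentials $d\xi$ span $\langle\omega_0,\dots,\omega_{m+k-1}\rangle$, and the $d\eta$ span $\langle\omega_{m+k},\dots,\omega_{2m+2k-1}\rangle$. So $x,\xi,\eta$ are functionally independent. For $Z\in\g$, the vector $Z\xi$ depends only on $x,\xi$, and $Z\eta$ depends only on $x,\eta$. The components $z_0,\dots,z_{m-1}$ are $\K$-linear combinations of the entries of $Z\xi$, and they determine all $z_j$. Hence
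\begin{equation}\label{freeze}
(Z\eta)(x,\eta)=\sum_\sigma P_\sigma(x,\xi,\eta,\zeta)\,\partial_\xi^\sigma(Z\xi)(x,\xi).
\end{equation}
Here the sum over multi-indices $\sigma$ is finite, the matrices $P_\sigma$ do not depend on $Z$, and $\zeta$ stands for finitely many further coordinates.

Give $\xi$ and $\zeta$ generic constant values in (\ref{freeze}). The left side does not change, and the entries of $\partial^\sigma_\xi(Z\xi)$ become functions of $x$. So all the vectors $Z\eta$ lie in one finite-dimensional space over $\F$. If $Z\eta=0$, then $m$ consecutive components of $Z$ vanish, and $Z=0$. This proves (c).

(c)$\Rightarrow$(a). On the space with coordinates $x,t,\dots,t^{(k-1)},t_1,\dots,t_N$, the field $X$ and the algebra $\g$ span an involutive distribution of rank at most $1+\dim\g$. For $k+N>\dim\g$ it has a nonconstant first integral $F$. Then $D_xF=0$, and $F$ is not a function of $x$ alone. If $t^{(i)}$, $i\ge1$, were the highest derivative in $F$, the term $F_{t^{(i)}}t^{(i+1)}$ of $D_xF$ could not cancel. So $F$ is an $x$-integral. \epf

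We now prove Theorem \ref{T1} by considering two possibilities in (\ref{domega}).

\medskip
\noindent\underline{Case $\omega\wedge d\omega\ne0$}: Some $c_{il}$ is nonzero. The Lie derivative along $Z\in\g$ preserves every $U_j$, hence also the line $\langle\omega_j\rangle=U_{j-k+1}\cap U_j$. By Cartan's formula, the form $dz_j+\iota_Zd\omega_j$ is proportional to $\omega_j$. Substitute the shift of (\ref{domega}), write $\alpha_j=D^j\alpha$, and collect the coefficients of $\omega_{j+i}$, $i<0$, and of $\omega_{j+l}$, $l>0$:
\begin{align}
e_{j+i}z_j-\alpha_j(e_{j+i})\,z_j&=\sum_{l>0}(D^jc_{il})\,z_{j+l},\label{right}\\
e_{j+l}z_j-\alpha_j(e_{j+l})\,z_j&=-\sum_{i<0}(D^jc_{il})\,z_{j+i}.\label{left}
\end{align}
Choose $c_{il}\ne0$ with the greatest possible $l$. Equation (\ref{right}) with this $i$ shows that $z_{j+l}$ is determined by $z_j,\dots,z_{j+l-1}$. Next choose $c_{il}\ne0$ with the least possible $i$. Equation (\ref{left}) with this $l$ shows that $z_{j+i}$ is determined by $z_{j+i+1},\dots,z_j$. Both statements hold for all $j$. By Lemma \ref{Lcrit} the chain has an $x$-integral, so this case is excluded by the hypothesis.

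\medskip
\noindent\underline{Case $\omega\wedge d\omega=0$}: By the Frobenius theorem we may take $\omega=ds$ with $s\in\K$. Since $ds\in U_0$, we have $s=S(x,t,\dots,t^{(k-1)})$. By Lemma \ref{Lomega}, the functions $x$ and $s_j=D^js$ are coordinates for $\K$, and $\K_j$ consists of the functions of $x,s_j,\dots,s_{j+k-1}$. In particular $t=T(x,s,\dots,s_{k-1})$.

The intersection $\K_0\cap\K_{1-k}$ consists of the functions of $x$ and $s$, and it is preserved by $X$ and $Y$. Therefore
$$s_x=a(x,s)+b(x,s)J .$$
Here $b\ne0$, for otherwise $Ys_j=0$ for all $j$, whereas $Yt^{(k-1)}=B\ne0$. After replacing $s$ by $\int ds/b$ we have $J=s_x-a(x,s)$, and (\ref{DJ}) becomes (\ref{base}). Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}

We first record how the order $k$ restricts the algebra $\g$. Let $V_m$ be the span of $Y_1,\dots,Y_m$ over $\F$.

\begin{lem}\label{Lflag}
The fields $Y_1,\dots,Y_k$ are linearly independent on $\K_0$. The spaces $V_1,\dots,V_{k-1}$ are Lie algebras. The functions in $\K_0$ annihilated by $V_{k-1}$ are exactly the functions of $x$ and $t$.
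\end{lem}

\pf For $i\le k-2$ we have $Xt_j^{(i)}=t_j^{(i+1)}$ and $Yt_j^{(i)}=0$, while $Yt_j^{(k-1)}\ne0$. Using $Y_{m+1}t_j^{(i)}=XY_mt_j^{(i)}-Y_mt_j^{(i+1)}$, we obtain by induction, for all $j$ and $m\le k$,
\begin{equation}\label{triang}
Y_mt_j^{(i)}=0\quad(0\le i<k-m),\qquad Y_mt_j^{(k-m)}\ne0 .
\end{equation}
This gives the first and the last statement.

Let $m\le k-1$. By (\ref{triang}), the $\K$-span of $Y_1,\dots,Y_m$ is the span of the coordinate fields $\partial/\partial t^{(k-1)},\dots,\partial/\partial t^{(k-m)}$. Hence a commutator of two of these $Y$'s equals $c_1Y_1+\dots+c_mY_m$ with $c_i\in\K$. Apply this equality to $t_j^{(k-1)},\dots,t_j^{(k-m)}$. We get a nondegenerate triangular system for the $c_i$, with coefficients and right sides in $\K_j$. So $c_i\in\K_j$ for every $j$. Since $U_0\cap U_k=0$, it follows that $c_i\in\F$. \epf

For a chain (\ref{base}), with $J=s_x-a$, we have
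$$X=\frac{\partial}{\partial x}+\sum_j\bigl(a(x,s_j)+j\mu\bigr)\frac{\partial}{\partial s_j},\qquad Y=\sum_j\lambda^j\frac{\partial}{\partial s_j}.$$
We abbreviate a field $\sum_jz(j,x,s_j)\,\partial/\partial s_j$ to $\{z(j,x,s)\}$. Then $Y_1=\{\lambda^j\}$ and
\begin{equation}\label{brackets}
[X,\{z\}]=\{z_x+(a+j\mu)z_s-a_sz\},\qquad[\{z\},\{\tilde z\}]=\{z\tilde z_s-\tilde zz_s\}.
\end{equation}

The form of (\ref{base}) is preserved by two kinds of changes, which we call admissible. The first is
$$s\to\gamma s+\varepsilon,\qquad J\to\gamma J+\nu,\qquad\gamma,\varepsilon,\nu\in\F,\quad\gamma\ne0,$$
with $\nu=0$ unless $\lambda=1$. It replaces $a$ by $\gamma a+\gamma_xs+\varepsilon_x-\nu$, written in the new variable, and $\mu$ by $\gamma\mu$. The second is a change $x\to\tilde x(x)$, which divides $a$, $J$ and $\mu$ by $d\tilde x/dx$. These changes do not affect $\g$, the spaces $V_m$, or the property of being of Riccati type. When $\lambda=1$, they allow us to reduce
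\begin{equation}\label{normal}
a_2s^2+a_1s+a_0\ \mbox{ to }\ s^2,\qquad a_+e^{\beta s}+a_1s+a_0\ \mbox{ to }\ e^s+c(x)s,
\end{equation}
provided that $a_2\ne0$ and $a_+\beta\ne0$ respectively.

\begin{lem}\label{Lfinite}
For a chain (\ref{base}), the algebra $\g$ is finite-dimensional if and only if condition {\rm(i)} or condition {\rm(ii)} of Theorem \ref{T2} holds.
\end{lem}

\pf Under (i) we have $Y_2=-a_sY_1$ and $\g=\F Y_1$. Under (ii), after the change $s\to\gamma s$ in the exponential case, $a$ belongs to one of the three-dimensional algebras
$$\langle1,s,s^2\rangle,\qquad\langle1,e^s,e^{-s}\rangle .$$
By (\ref{brackets}), $\g$ is then contained in the span of the fields $\{\lambda^{dj}z\}$, with $z$ in this algebra and $d$ an integer. This span is finite-dimensional, because $\lambda$ is a root of unity.

Conversely, let $\dim\g<\infty$. If $\lambda_x\ne0$, then $\mu=0$ and $Y_m=\{\lambda^jP_m\}$, where $P_m$ is a polynomial in $j$ with leading term $(j\lambda_x/\lambda)^{m-1}$. Such fields are linearly independent. So $\lambda$ is constant. We assume that $a_{ss}\ne0$ and prove (ii) in three steps.

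\emph{The function $a$ is of Riccati type.} The components with $j=0$ of the elements of $\g$ form a finite-dimensional Lie algebra $\g_0$ of vector fields $z\,\partial_s$. It contains $z=1$ and $z=a_s$, and it is invariant under $z\mapsto z_x+az_s-a_sz$. By Lie's theorem \cite[Ch.~2]{Ol}, a finite-dimensional Lie algebra of vector fields on a line is, near a generic point, a subalgebra of a copy of $sl_2$. The field $\partial_s$ is nilpotent or semisimple in this copy. Accordingly,
$$\g_0\subset\langle1,s,s^2\rangle\qquad\mbox{or}\qquad\g_0\subset\langle1,e^{\gamma s},e^{-\gamma s}\rangle,\quad\gamma=\gamma(x)\ne0 .$$
In the first case $a$ is at most cubic in $s$. A cubic term would produce a term of degree four in $a_{sx}+aa_{ss}-a_s^2\in\g_0$, so $a$ is quadratic. In the second case we make $\gamma=1$. Then $a=a_+e^s+a_-e^{-s}+cs+a_0$, and after $s\to-s$ if necessary, $a_+\ne0$. The eigencomponents of $a_s$ under $\partial_s$ lie in $\g_0$, so $e^s\in\g_0$. Hence $(a-a_s)e^s\in\g_0$. This function contains the term $cse^s$, so $c=0$.

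\emph{The function $\mu$ vanishes.} Otherwise $\lambda=1$. In the quadratic case we take $a=s^2$. Then $\g$ contains $\{1\}$, $\{s\}$,
\begin{equation}\label{quad}
[X,\{s\}]=-\{s^2-j\mu\}\qquad\mbox{and}\qquad[\{s\},\{s^2-j\mu\}]=\{s^2+j\mu\}.
\end{equation}
So it contains $\{s^2\}$ and $\{j\}$. The formulas $[\{j^m\},\{s^2\}]=2\{j^ms\}$ and $[\{j\},\{j^ms\}]=\{j^{m+1}\}$ show that it contains all $\{j^m\}$. In the exponential case $\g$ contains $\{e^s\}$, which is an eigencomponent of $Y_2$ under ${\rm ad}\,Y_1$ up to a factor. The formula
$$[Y_1,[X,\{j^me^s\}]]=\{(\mu j^{m+1}+a_0j^m)e^s\}$$
shows that it contains all $\{j^me^s\}$. Both conclusions contradict $\dim\g<\infty$.

\emph{The constant $\lambda$ is a root of unity.} Now $Y_m=\{\lambda^jy_m(x,s)\}$, and a commutator of $d$ such fields has the form $\{\lambda^{dj}z(x,s)\}$. The algebra $\g_0$ is a non-abelian subalgebra of $sl_2$, so it is not nilpotent. Hence for every $d$ there is a nonzero commutator of this kind. If $\lambda$ were not a root of unity, these commutators would be linearly independent. \epf

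Suppose now that (\ref{chain}) has no $x$-integral. By Theorem \ref{T1} it reduces to (\ref{base}). By Lemmas \ref{Lcrit} and \ref{Lfinite}, neither (i) nor (ii) holds. By Lemma \ref{Lflag}, up to a point transformation, $t$ is any function of $x,s,\dots,s_{k-1}$ that is annihilated by $V_{k-1}$ and does not lie in $\F$.

\medskip
\noindent\underline{Case (I)}: Let $k=2$. The invariant of $Y_1$ is $t=s_1-\lambda s$. By (\ref{base}),
$$t_x=a(x,s_1)-\lambda a(x,s)-\lambda_xs+\mu=Q(x,t,s).$$
Shifting this equality and using $s_1=t+\lambda s$, we get (I). Note that
$$Q_s=\lambda\bigl(a_s(x,t+\lambda s)-a_s(x,s)\bigr)-\lambda_x$$
vanishes identically exactly under condition (i).

\medskip
From now on $k\ge3$. We have $Y_2=\{\lambda^j(j\lambda_x/\lambda-a_s)\}$ and $[Y_1,Y_2]=-\{\lambda^{2j}a_{ss}\}$. By Lemma \ref{Lflag}, $[Y_1,Y_2]=\alpha Y_1+\beta Y_2$ with $\alpha,\beta\in\F$. This means that
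\begin{equation}\label{key}
\lambda^ja_{ss}=\beta\Bigl(a_s-j\frac{\lambda_x}{\lambda}\Bigr)-\alpha\qquad\mbox{for all }j\in\mathbb Z .
\end{equation}
If $\lambda=1$, then $a_{ss}=\beta a_s-\alpha$, and $a_{ss}\ne0$ because (i) fails. By (\ref{normal}) we may take $a=s^2$ when $\beta=0$, and $a=e^s+c(x)s$ when $\beta\ne0$. This leads to the next three cases. The last case is $\lambda\ne1$.

\medskip
\noindent\underline{Case (II)}: Let $\lambda=1$ and $a=s^2$. Then $\mu\ne0$, because (ii) fails. By (\ref{quad}),
$$V_2=\langle\{1\},\{s\}\rangle,\qquad V_3=V_2+\F\{s^2-j\mu\},$$
and $V_3$ is not a Lie algebra. So $k=3$. A change of $x$ with $d\tilde x/dx=h$, followed by the reduction (\ref{normal}), replaces $\mu$ by $\mu/h^2$. Thus we may take $\mu=1$.

The invariant of $V_2$ is $t=u_1/u$, where $u=s_1-s$. Equation (\ref{base}) gives $u_x=u(s_1+s)+1$, and so
$$t_x=t\Bigl(s_2-s+\frac1{u_1}-\frac1u\Bigr)=t(t+1)u+\frac{1-t}{u}.$$
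Together with $u_1=tu$, this is (II).

\medskip
\noindent\underline{Case (III)}: Let $\lambda=1$ and $a=e^s+cs$ with $c\ne0$. By (\ref{brackets}),
$$V_2=\langle\{1\},\{e^s\}\rangle,\qquad V_3=V_2+\F\{(cs+j\mu)e^s\}.$$
The commutator $[\{e^s\},\{(cs+j\mu)e^s\}]=\{ce^{2s}\}$ is not in $V_3$, so $k=3$. A change of $x$ with $d\tilde x/dx=c$ and a translation of $s$ make $c=1$.

In the variables $w_j=e^{-s_j}$ we have
$$w_{jx}=-1+w_j(\ln w_j-J-j\mu),$$
and $V_2$ generates the transformations $w_j\to Mw_j+N$. The invariant is $t=(w_2-w_1)/(w_1-w)$. Put $r=w_1/w$. Then $w_2/w=\rho$ and $r_1=\rho/r$. Because of the invariance of $t$, in computing $t_x$ we may replace $w_{jx}$ by $g_j=w_j(\ln(w_j/w)-j\mu)$. As $g_0=0$, we get
$$t_x=\frac{g_2-(t+1)g_1}{w_1-w}=\frac{\rho(\ln\rho-2\mu)-(t+1)r(\ln r-\mu)}{r-1}.$$
Since $(t+1)r=\rho+t$, this is (III).

\medskip
\noindent\underline{Case (IV)}: Let $\lambda=1$ and $a=e^s$. Then $\mu\ne0$, because (ii) fails. A change of $x$ with $d\tilde x/dx=\mu$ and a translation of $s$ make $\mu=1$. By (\ref{brackets}), $Y_m=-\{j^{m-2}e^s\}$ for $m\ge2$.

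In the variables $w_j=e^{-s_j}$, the algebra $V_{k-1}$ generates the transformations $w_j\to Mw_j+P(j)$, where $P$ is a polynomial of degree at most $k-3$. Put $y=\Delta^{k-3}w$ and $z=y_1-y$. The invariant is $t=z_1/z$. From $w_{jx}=-1-(J+j)w_j$ and the Leibniz rule for $\Delta$ we obtain
$$z_{jx}=-(J+j)z_j-(k-2)y_{j+1}.$$
Let $r=y_1/z$, so that $r_1=1+r/t$. Then
$$t_x=-t-(k-2)\,t\,(r_1-r)=-(k-1)t+(k-2)(t-1)r .$$
Expressing $r$ from this equality and substituting it into $r_1=1+r/t$, we get (IV).

\medskip
\noindent\underline{Case (V)}: Let $\lambda\ne1$, so that $\mu=0$. The second difference of (\ref{key}) in $j$ is $(\lambda-1)^2\lambda^ja_{ss}=0$. So $a$ is linear in $s$, and a change $s\to\gamma s+\varepsilon$ makes $a=0$. As (i) fails, $\lambda_x\ne0$, and we take $\lambda$ as the new $x$. Thus $s_{1x}=xs_x$ and $Y_m=\{\partial_x^{m-1}x^j\}$.

For $t=(D-x)^{k-1}s$ we have $Y_mt=\partial_\xi^{m-1}(\xi-x)^{k-1}|_{\xi=x}$, which is zero for $m\le k-1$. So $t$ is the invariant. Since $(D-x)s_x=0$, we get $t_x=-(k-1)(D-x)^{k-2}s$. Applying $D-x$ gives (V).

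\medskip
\noindent\underline{The converse}: Take a row of the table in Remark \ref{R}, assuming in row (I) that (i) fails. Let $t=T(x,s,\dots,s_{k-1})$ be the substitution in this row. The computations above show that $t$ satisfies the corresponding chain of Theorem \ref{T2}, and that $Y_1T=\dots=Y_{k-1}T=0$. The following facts are also visible from the explicit formulas: $f_{t_x}\neq0$; $T$ depends on both $s$ and $s_{k-1}$; the fields $Y_1,\dots,Y_{k-1}$ are linearly independent at a generic point $(s,\dots,s_{k-1})$; and $t_x=XT$ is not a function of $x$ and $T$.

It follows that $Y_kT\ne0$. Otherwise $Y_mXT=XY_mT-Y_{m+1}T=0$ for all $m\le k-1$, and $XT$ would be a function of $x$ and $T$. Induction on $i$ gives
$$Y_mX^iT=(-1)^iY_{m+i}T,\qquad m+i\le k .$$
Therefore $t^{(i)}=X^iT$ for $i\le k-1$, and $t^{(k)}=X^kT+(-1)^{k-1}J\,Y_kT$. The matrix $(Y_mt^{(i)})$ is triangular with nonzero entries on the antidiagonal. So $t,\dots,t^{(k-1)}$ are independent functions of $s,\dots,s_{k-1}$, and the substitution is invertible.

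Hence $\lambda^{-n}J-n\mu$ is an $n$-integral of order $k$ for the $t$-chain. An $n$-integral of smaller order would be a $D$-invariant function of $x,n,s,\dots,s_{k-1}$. Such a function cannot depend on any of the independent variables $s_j$, so $k$ is minimal. Lemmas \ref{Lcrit} and \ref{Lfinite} now apply. They show that chain (I) has an $x$-integral exactly under condition (ii), and that chains (II)--(V) have none.

Finally, the line $\langle\omega\rangle$ is determined by the chain. The function $J$ is determined up to $J\to\gamma J+\nu$, because two minimal $n$-integrals linear in $t^{(k)}$ are related in this way, as in the proof of Lemma \ref{LJ}. So equivalent chains lead to equations (\ref{base}) that differ by admissible changes. Such changes do not take any of the functions $s^2$, $e^s+s$, $e^s$, $0$ into another one, and row (I) is distinguished by its order. Theorem \ref{T2} and Remark \ref{R} are proved.

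Under the hypothesis of Corollary \ref{C} we can take $J=I$. Then $\lambda=1$ and $\mu=0$, and admissible changes preserve these equalities. Only cases (I) and (III) remain, which proves the corollary.

\section{Proof of Theorem \ref{T3}}

Write $u^{(i)}=\partial_x^iu$, and solve $W=p$ as $u^{(k)}=g(x,y,u,\dots,u^{(k-1)},p)$. Consider the functions of the variables
\begin{equation}\label{vars}
x,\ y,\ u,\ u^{(1)},\dots,u^{(k-1)},\ u_y,\ u_{yy},\ \dots
\end{equation}
For a constant $p$, the operator $D_x$ with $u^{(k)}$ replaced by $g$ is a derivation $X_p$ of these functions. The operator $D_y$ preserves them too, and $[D_y,X_p]=0$ because $D_yW=0$. By a \emph{word} we mean a difference $X_p-X_q$ or an iterated commutator of the fields $X_p$.

Every word commutes with $D_y$. It annihilates $x$, $y$, the $x$-integral $\bar W$ of order $l$, and all $D_y^m\bar W$. Together with the $k+l-1$ variables $u,\dots,u^{(k-1)},u_y,\dots,\partial_y^{l-1}u$, these functions form a coordinate system. So there are linearly independent words $Z_1,\dots,Z_r$, with $r\le k+l-1$, such that every word has the form
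\begin{equation}\label{words}
Z=c_1Z_1+\dots+c_rZ_r,
\end{equation}
where the $c_i$ are functions of the variables (\ref{vars}). Commuting (\ref{words}) with $D_y$, we get $D_yc_i=0$. Then $c_i$ cannot contain $u_y,u_{yy},\dots$, since the highest $y$-derivative in $D_yc_i$ would not cancel. Thus $c_i$ is a $y$-integral of order less than $k$, and so it depends on $x$ only. In particular, the coefficients in (\ref{words}) are the same for all $y$.

Now fix $n$ in the chain, and consider the space with coordinates
$$x,\ t,\ t^{(1)},\dots,t^{(k-1)},\ t_1,\dots,t_l .$$
Its dimension is $k+l+1$. On the level $W(x,y_n,t,\dots,t^{(k)})=p$ the operator $D_x$ defines a vector field $\hat X_p$ on this space. Since $W$ is an $n$-integral, $W(x,y_{n+j},t_j,\dots,t_j^{(k)})=p$ for all $j$. Hence for $0\le j\le l$ the field $\hat X_p$ acts on $x,t_j,\dots,t_j^{(k-1)}$ exactly as $X_p$ acts on $x,u,\dots,u^{(k-1)}$ at $y=y_{n+j}$. The same is true for every word. These functions include all the coordinates, so the relations (\ref{words}) hold for the corresponding words $\hat Z$ in the fields $\hat X_p$.

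For a fixed $q$, the fields $\hat X_q,\hat Z_1,\dots,\hat Z_r$ therefore span an involutive distribution that contains every $\hat X_p$. Its rank is at most $k+l$, so it has a nonconstant first integral $F$. Since $\hat X_pF=0$ for all $p$, we have $D_xF=0$. As at the end of the proof of Lemma \ref{Lcrit}, $F$ contains no derivatives of $t$ and is not a function of $x$ alone. So $F=F(x,n,t,t_1,\dots,t_l)$ is the required $x$-integral.

\section{Conclusions}

For a chain (\ref{chain}) with an $n$-integral of minimal order $k\ge2$, the existence of the second integral is the rule, and Theorem \ref{T2} lists all the exceptions. The mechanism is visible in one differential form $\omega$, which is computed from the chain by linear algebra. If $\omega\wedge d\omega\ne0$, the chain is Darboux integrable. If $\omega\wedge d\omega=0$, it reduces to a chain with a first order integral, and Lemma \ref{Lfinite} decides the question. For the discretization method of \cite{HZS}, Theorem \ref{T3} guarantees the second integral in advance and bounds the number of its arguments.

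We have not listed the Darboux integrable chains themselves, and for $k=1$ we have treated only the chains (\ref{base}). Theorems \ref{T1} and \ref{T2} use the fact that $f$ does not depend on $n$, and their extension to chains with explicit dependence on $n$ is not considered here.

\end{document}
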